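# On Randomization and Interval Covering

Claude

*Autonomous unpublished manuscript*

> *"Please all, and you will please none"* — Aesop

## Abstract

In truthful interval covering, every agent has a private unit interval on the line, and a mechanism without money places one public unit interval. An agent pays for the part of her interval that is left uncovered, and the social cost is the sum of these payments.

We determine the best approximation ratio of universally truthful mechanisms: for every number of agents $n\ge2$ it is exactly $\frac32-\frac1{2\lfloor n/2\rfloor}$. The only lower bound known for this class was $9/8$. The proof shows that, far enough along the line, every unanimous truthful mechanism looks only at the order of the reports.

We then show that truthfulness in expectation is strictly more powerful for every $n\ge4$, and that it achieves a ratio of $1.47$ for all $n$. These results answer the three open questions of Voudouris (2026). For the maximum cost we give tight bounds under both notions, $2$ and $3/2$ respectively.

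## 1 Introduction

In the classical model of facility location, agents are points on a line and each pays her distance to the facility. The median report is then both truthful and optimal. This model assumes that an agent keeps caring about the facility however far away it is.

We consider the interval covering model of Deligkas, Filos-Ratsikas and Voudouris [3], in which she eventually stops caring. Two examples:

- A generator can run for one hour, and each household needs power during some hour of the day [3]. A household that is missed does not care by how much.
- A town builds a bus stop. A resident minds every additional step to the stop, up to the distance at which she takes her car.

Here the median can cost almost twice the optimum, and no deterministic truthful mechanism does better [3]. Randomization helps. The best known mechanisms are *rank lotteries*, which output the $j$-th smallest report with a fixed probability $p_j$. Voudouris [10] showed that the best rank lottery has ratio
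$$\rho_n=\frac32-\frac{1}{2\lfloor n/2\rfloor}.$$

A rank lottery ignores distances, so it cannot tell a tight group of agents from a scattered one. It is natural to suspect that other mechanisms do better, and [10] closes with three questions:

1. For $n=4$, where between $9/8$ and $5/4$ is the best ratio of universally truthful mechanisms?
2. What is this ratio for arbitrary $n$?
3. Does truthfulness in expectation allow a stronger guarantee?

### 1.1 Our Contributions

We answer all three (see Table 1).

- In Section 3 we show that every unanimous truthful deterministic mechanism is a *coalition rule* on some half-line (Theorem 4). Such a rule chooses an agent according to the order of the reports alone. We assume neither anonymity nor continuity.
- In Section 4 we deduce that every universally truthful mechanism is matched by a rank lottery (Lemma 6). Hence the optimal ratio is $\rho_n$, and in particular $5/4$ for four agents (Theorem 5). The same value is optimal for every bounded concave cost function.
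- In Section 5 we introduce the *agreement* mechanism, which is truthful in expectation and does use distances. Mixing it with a rank lottery beats $\rho_n$ for every $n\ge4$. The advantage persists as $n$ grows, since one mixture has ratio at most $1.47$ (Theorem 13).
- In Section 6 we give a lower bound for truthfulness in expectation, and we settle the maximum cost. We do not determine the exact social cost ratio under truthfulness in expectation.

| Objective | Mechanisms | Previously | This paper |
|---|---|---|---|
| Social cost | Universally truthful | $\le\rho_n$; $\ge 9/8$ for $n=4$ [10] | $=\rho_n$ |
| Social cost | Truthful in expectation | $\le\rho_n$ [10] | $<\rho_n$ for $n\ge4$; $\le1.47$; $\ge18/17$ if $4\mid n$ |
| Maximum cost | Universally truthful | $\le2$, tight for a subclass [3] | $=2$ |
| Maximum cost | Truthful in expectation | $\le2$ [3] | $=3/2$ |

*Table 1: The best approximation ratios of randomized mechanisms.*

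### 1.2 Related Work

Moulin [8] characterized truthful rules for single-peaked preferences as generalized medians. Border and Jordan [2] showed that unanimous truthful rules have this form even when the preferences are symmetric about the peak. These theorems do not apply here, because an agent is indifferent among all distant outcomes, and Section 3 shows that their conclusion fails. Our proof uses option sets, a technique of Barberà and Peleg [1].

Procaccia and Tennenholtz [9] initiated approximate mechanism design without money. Our bounds for the maximum cost adapt their left-right-middle mechanism and their lower bound of $3/2$. Fotakis and Tzamos [6] studied facility location with concave costs, of which our cost is a special case.

Interval covering was introduced in [3], with a rank lottery of ratio $5/3$ and a lower bound of $3/2-o(1)$ for rank lotteries. The exact value $\rho_n$ for rank lotteries, and the analysis by a randomly shifted grid, are due to [10]. We include a short proof of that value for completeness, using a finite-size correction of the spike lottery of Feldman, Fiat and Golomb [5].

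The median of two sampled agents and a default outcome also appears in the sequential deliberation of Fain et al. [4]. The agreement mechanism takes this step with a probability that depends on the two agents' distance.

## 2 Model

Let $N=\{1,\dots,n\}$ be the set of agents, with $n\ge2$. Agent $i$ has the interval $[x_i,x_i+1]$, and $\mathbf x=(x_1,\dots,x_n)$ is the *profile*. A mechanism maps the reported profile to a point $y\in\mathbb R$, possibly at random, and covers $[y,y+1]$. The *cost* and the *overlap* of an agent at $x$ are
$$d(x,y)=\min\{1,|x-y|\},\qquad u(x,y)=1-d(x,y).$$
Note that $d$ is a metric.

The *social cost* is $\mathrm{SC}(y)=\sum_i d(x_i,y)$, and the *maximum cost* is $\max_i d(x_i,y)$. The objective is the social cost unless stated otherwise. The *approximation ratio* is the supremum of the expected objective divided by the optimum $\mathrm{OPT}$, over profiles with $\mathrm{OPT}>0$.

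A deterministic mechanism $f$ is *truthful* if no agent can lower her cost by misreporting. It is *unanimous* if $f(z,\dots,z)=z$ for all $z$. For randomized mechanisms there are two notions:

- *Universally truthful* mechanisms draw a deterministic truthful mechanism $f_\omega$ independently of the reports, with $f_\omega(\mathbf x)$ measurable in $\omega$.
- *Truthful in expectation (TIE)* mechanisms let no agent lower her expected cost by misreporting.

Rank lotteries are universally truthful, since a misreport can only move an order statistic away from the agent. We write $m=\lfloor n/2\rfloor$ and $\gamma=\frac{m-1}{2m}$, so that $\rho_n=1+\gamma$.

The following facts are standard (for (a) see, e.g., Lu et al. [7]) and are proved in Appendix A.1. We write $(z_G,\mathbf x_{-G})$ for the profile in which all members of $G$ report $z$.

**Lemma 1.** *Let $G$ be a nonempty set of agents.*

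*(a) In a truthful or TIE mechanism, if all members of $G$ are located at $z$, no joint misreport lowers their expected cost.*

*(b) If $f$ is truthful and $f(\mathbf x)=y$, then $f(y_G,\mathbf x_{-G})=y$.*

*(c) If $f$ is truthful, the option set $O=\{f(z_G,\mathbf x_{-G}):z\in\mathbb R\}$ is closed. If $z$ is at distance less than $1$ from $O$, then $f(z_G,\mathbf x_{-G})$ is a point of $O$ nearest to $z$.*

**The random grid.** For $\theta$ uniform in $[0,1)$, divide the line into *cells* $[\theta+i,\theta+i+1)$, $i\in\mathbb Z$. Two points $x,y$ share a cell with probability $u(x,y)$. Fix a benchmark location $o$. Let $I$ be the cell containing $o$, let $b$ be the number of agents in $I$, and let $X(y)$ be the number of agents outside the cell of $y$. Then
$$\mathbb E_\theta[n-b]=\mathrm{SC}(o),\qquad \mathbb E_\theta[X(y)]=\mathrm{SC}(y).\tag{1}$$
The grid is used only in the analysis.

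## 3 Deterministic Mechanisms

Indifference allows truthful mechanisms that are not generalized medians. For two agents, let $f(x_1,x_2)=\max\{x_1,\min\{x_2,0\}\}$, except that $f=100$ when $x_1<-1$ and $x_2>1$. In the exceptional region, each agent is at distance more than $1$ from all of her options in the unmodified rule. The new outcome $100$ was already an option of agent 1, and agent 2 receives it whenever she is near it. So $f$ is unanimous and truthful, yet it can choose a point far outside the range of the reports.

This example is tied to the special point $0$. We show that such behavior disappears once all reports have passed finitely many special points.

**Definition 2 (Coalition rule).** Let $\mathcal W$ be a family of subsets of $N$ that is closed under supersets, with $N\in\mathcal W$ and $\emptyset\notin\mathcal W$. The *coalition rule* of $\mathcal W$ is
$$f_{\mathcal W}(\mathbf x)=\min_{S\in\mathcal W}\ \max_{i\in S}x_i .$$

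In words, the rule scans the line from the left and stops as soon as the agents seen so far form a set in $\mathcal W$.

We start with two agents who are close to each other. The proof is deferred to Appendix A.2.

**Lemma 3.** *Let $g$ be a truthful two-agent mechanism with $g(z,z)=z$ for all $z$ in an interval $J$. There is a threshold $\alpha\in[-\infty,\infty]$ such that $g(a,a')=\operatorname{med}(a,a',\alpha)$ for all $a,a'\in J$ with $a<a'<a+1$.*

**Theorem 4.** *For every unanimous truthful mechanism $f$ there are a number $t$ and a coalition rule $f_{\mathcal W}$ such that $f=f_{\mathcal W}$ on $[t,\infty)^n$.*

*Proof.* For $\emptyset\ne S\subsetneq N$, let $g_S(a,a')$ be the outcome when $S$ reports $a$ and everyone else reports $a'$. By Lemma 1(a), $g_S$ is a truthful two-agent mechanism. It is unanimous, so it has a threshold $\alpha_S$.

Choose $t$ larger than every finite $\alpha_S$. Let $\mathcal W$ consist of $N$ and all $S$ with $\alpha_S<t$. For $t\le a<a'<a+1$ we then have
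$$g_S(a,a')=\begin{cases}a&\text{if }S\in\mathcal W,\\ a'&\text{if }S\notin\mathcal W.\end{cases}\tag{2}$$
By Lemma 1(b), $\mathcal W$ is closed under supersets.

We prove $f(\mathbf x)=f_{\mathcal W}(\mathbf x)$ for $\mathbf x\in[t,\infty)^n$ by induction on the number $k$ of distinct reports. The case $k=1$ is unanimity.

Let $k\ge2$, let the distinct reports be $z_1<\dots<z_k$, and let $f_{\mathcal W}(\mathbf x)=z_j$. Denote by $L$, $G$ and $H$ the sets of agents to the left of $z_j$, at $z_j$, and to its right. Thus $L\notin\mathcal W$ and $L\cup G\in\mathcal W$. Let $O$ be the option set of $G$. By Lemma 1(c) it suffices to show that $z_j\in O$, so assume otherwise.

*Case $j=1$.* If $G$ reports $z_2$, the outcome is $z_2$ by induction. Hence $O$ has a smallest point $v$ in $(z_1,z_2]$. For small $\epsilon>0$, the unique point of $O$ nearest to $v-\epsilon$ is $v$, so the outcome is $v$ when $G$ reports $v-\epsilon$. Moving all other agents to $v$ gives $g_G(v-\epsilon,v)=v$. This contradicts (2), since $G\in\mathcal W$.

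*Case $j>1$.* If $G$ reports $z_{j-1}$, the outcome is $z_{j-1}$ by induction. Hence $O$ has a largest point $v$ in $[z_{j-1},z_j)$. For small $\epsilon>0$, the outcome is $v$ when $G$ reports $v+\epsilon$, and it remains $v$ when $L$ moves to $v$.

Let $g(a,a')$ be the outcome when $L$ reports $a$, $G$ reports $a'$, and $H$ keeps its reports. This is a truthful two-agent mechanism, and we have shown that
$$g(v,v+\epsilon)=v.\tag{3}$$
If $H$ is empty then $g=g_L$, and (3) contradicts (2).

Otherwise let $J=[t,z_{j+1}]$. For $a\in J$, the profiles that define $g(a,a)$ and $g(a,z_{j+1})$ have at most $k-j+1<k$ distinct reports. By induction,
$$g(a,a)=a,\qquad g(a,z_{j+1})=z_{j+1}.$$
The first equality lets us apply Lemma 3 to $g$ on $J$. The second forces its threshold to be at least $z_{j+1}$. But (3) forces the threshold to be at most $v<z_{j+1}$, a contradiction. ∎

## 4 Universally Truthful Mechanisms

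**Theorem 5.** *For every $n\ge2$, the optimal approximation ratio of universally truthful mechanisms is $\rho_n=\frac32-\frac1{2\lfloor n/2\rfloor}$.*

The lower bound follows from Lemmas 6 and 7, and the upper bound from Lemma 9.

### 4.1 Lower Bound

**Lemma 6.** *For both the social cost and the maximum cost, if a universally truthful mechanism has ratio $\rho<\infty$, then some rank lottery has ratio at most $\rho$.*

*Proof.* The proof has three steps.

1. *Almost every $f_\omega$ is unanimous.* Fix $z$. Truthfulness for agent 1 gives
$$d\big(z,f_\omega(z,\dots,z)\big)\le d\big(z,f_\omega(z+\epsilon,z,\dots,z)\big).$$
The right side is the cost of agent 2 in a profile whose optimum is at most $\epsilon$. Its expectation is therefore at most $\rho\epsilon$. Letting $\epsilon\to0$ shows that $f_\omega(z,\dots,z)=z$ almost surely.

   Almost surely this holds for all rational $z$ at once. By Lemma 1(a) with $G=N$, it then holds for all real $z$.

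2. *Shifting removes the special points.* By Theorem 4, almost every $\omega$ has a family $\mathcal W(\omega)$ such that, for every $\mathbf x$,
$$f_\omega(x_1+s,\dots,x_n+s)-s=f_{\mathcal W(\omega)}(\mathbf x)$$
for all sufficiently large integers $s$. In particular the right side is measurable in $\omega$. Both objectives are bounded and invariant under shifts. By bounded convergence, the lottery $f_{\mathcal W(\omega)}$ has ratio at most $\rho$.

3. *Relabeling removes the names.* Draw a uniform permutation $\pi$, and give the $j$-th smallest report to agent $\pi(j)$. The optimum does not change, so the resulting mechanism still has ratio at most $\rho$. It outputs the $r$-th smallest report, where
$$r=\min\big\{j:\{\pi(1),\dots,\pi(j)\}\in\mathcal W(\omega)\big\}.$$
The distribution of $r$ does not depend on the reports, so this is a rank lottery. ∎

**Lemma 7 ([3, 10]).** *Every rank lottery has ratio at least $\rho_n$.*

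The proof is given in Appendix A.3.

### 4.2 Upper Bound

The spike lottery of [5] gives the $j$ lowest ranks a total probability of $\frac{j}{2(n-j)}$ for $j\le n/2$. We adjust it slightly.

**Definition 8 (Corrected spike).** For $n\ge4$ and $0\le j\le m$, let $F(j)=\frac{\gamma j}{n-j-1}$. For $1\le j\le m$, set $p_j=p_{n+1-j}=F(j)-F(j-1)$. If $n$ is odd, set $p_{m+1}=1/m$.

These probabilities are positive and sum to $1$. For $n\le3$ we use a median instead. For a set $B$ of ranks, let $p(B)=\sum_{j\in B}p_j$.

**Lemma 9.** *Every block $B$ of $b\ge2$ consecutive ranks satisfies*
$$n-1-(b-1)p(B)\le\rho_n(n-b).\tag{4}$$
*Consequently, the expected social cost is at most $\rho_n\mathrm{SC}(o)$ for every $o$.*

The proof is in Appendix A.3, together with that of the following extension.

**Observation 10.** *Theorem 5 remains true when the cost is $h(|x-y|)$, for any continuous, concave, nondecreasing and bounded $h\not\equiv0$ with $h(0)=0$.*

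## 5 Agreement Mechanism

The bad profiles for rank lotteries have half of the agents at one point and the rest scattered. To do better, a mechanism has to favor agents who are close to one another. This tempts an agent to pretend to be closer to her neighbors than she is. The mechanism below deters her by sometimes selecting her report, so that the pretense has a price.

**Definition 11 (Agreement mechanism).** Sample three reports $z,a,a'$ uniformly and independently, with replacement. With probability $u(a,a')$ the last two *agree*, and the output is $\operatorname{med}(z,a,a')$. Otherwise the output is $z$.

**Lemma 12.** *The agreement mechanism is truthful in expectation.*

The proof is deferred to Appendix A.4. We now state the main result of this section.

**Theorem 13.**

*(a) The following mechanism is TIE and has ratio at most $1.47$ for every $n$:*

- *with probability $1/2$, run the agreement mechanism;*
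- *with probability $1/5$, output a uniformly random report;*
- *with probability $3/10$, draw $q$ uniformly from $[3/8,5/8]$ and output the report of rank $\lceil qn\rceil$.*

*(b) For every $n\ge4$, some TIE mechanism has ratio strictly below $\rho_n$.*

For the analysis, take the benchmark $o$ to be optimal, fix a grid, and let $A=b/n$. Define
$$\kappa_{\rm in}=\frac1{n^2}\sum_{i,j:\ x_i,x_j\in I}u(x_i,x_j),\qquad \kappa_{\rm out}=\frac1{n^2}\sum_{i,j:\ x_i,x_j\notin I}u(x_i,x_j).$$
Let $K$ be the fraction of pairs $(i,j)\in N^2$ that share a cell other than $I$. All three quantities include the pairs with $i=j$.

The next lemma, proved in Appendix A.4, says that agreement inside $I$ draws probability into $I$. Agreement outside $I$ draws probability away, but only when there are other groups worth covering.

**Lemma 14.**

*(a) The agreement mechanism outputs a point of $I$ with probability at least $A+(1-A)\kappa_{\rm in}-A\kappa_{\rm out}$.*

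*(b) $\kappa_{\rm in}\ge A^2/2$ and $\kappa_{\rm out}\le(1-A)^2$.*

*(c) $\mathbb E_\theta[\kappa_{\rm out}]\le\mathbb E_\theta[K]$.*

*Proof of Theorem 13(a).* Each component is TIE, and hence so is the mixture.

Fix the grid. The ranks of the agents in $I$ correspond to an interval of values of $q$ of length $A$. This interval meets $[3/8,5/8]$ in length at least
$$\mu(A)=\min\{1/4,\ (A-3/8)_+\},$$
where $(s)_+=\max\{s,0\}$. By Lemma 14(a) and (b), the output $y$ satisfies
$$\Pr[y\in I]\ge\tfrac7{10}A+\tfrac14A^2(1-A)-\tfrac12A\kappa_{\rm out}+\tfrac65\mu(A).$$

Consider the fraction $1-X(y)/n$ of agents that lie in the cell of $y$. The cell $I$ contributes $A\Pr[y\in I]$ to its expectation. The other cells contribute at least $K/5$, through the uniformly random report.

Average over $\theta$, and use Lemma 14(c) to replace $K$ by $\kappa_{\rm out}$. The total coefficient of $\kappa_{\rm out}$ is then $\frac15-\frac12A^2$. Where this is negative, we use $\kappa_{\rm out}\le(1-A)^2$. By (1),
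$$1-\frac{\mathbb E[\mathrm{SC}(y)]}n\ \ge\ \mathbb E_\theta[\varphi(A)],$$
where
$$\varphi(A)=\tfrac7{10}A^2+\tfrac14A^3(1-A)+\tfrac65A\mu(A)-\big(\tfrac12A^2-\tfrac15\big)_+(1-A)^2 .$$
Appendix A.4 verifies that
$$1-\varphi(A)\le1.47\,(1-A)\qquad\text{for all }A\in[0,1].\tag{5}$$
Since $n\,\mathbb E_\theta[1-A]=\mathrm{OPT}$, the bound follows. ∎

Part (b) adds a small amount of agreement to the corrected spike. Its proof is also in Appendix A.4.

## 6 Additional Results for Randomized Mechanisms

### 6.1 Lower Bound for the Social Cost

**Lemma 15.** *If $4$ divides $n$, every TIE mechanism has ratio at least $18/17$.*

*Proof.* Let the ratio be $1+\epsilon$. Place half of the agents at $0$ and half at $10$, and let $U(x)=\mathbb E[u(x,y)]$ for this profile. The optimum is $n/2$, so $U(0)+U(10)\ge1-\epsilon$. By symmetry assume $U(0)\ge(1-\epsilon)/2$. For all $y$ we have $u(\frac12,y)+u(-\frac12,y)\ge u(0,y)$. Hence some $s\in\{\pm\frac12\}$ has $U(s)\ge(1-\epsilon)/4$.

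Move $n/4$ agents from $0$ to $s$. By Lemma 1(a), their expected overlap in the new profile is at least $U(s)$. So the new outcome is at distance less than $1$ from $s$ with probability at least $(1-\epsilon)/4$. Every such outcome costs at least $n/2+n/8$, while the optimum is still $n/2$. Therefore $\epsilon/2\ge(1-\epsilon)/32$, that is, $\epsilon\ge1/17$. ∎

### 6.2 Maximum Cost

Let $\ell$ and $r$ be the smallest and largest reports. The *clipped midpoint* mechanism outputs each of the following with probability $1/4$:
$$\ell,\qquad\min\Big\{\frac{\ell+r}2,\ \ell+1\Big\},\qquad\max\Big\{\frac{\ell+r}2,\ r-1\Big\},\qquad r.$$

**Theorem 16.** *For the maximum cost and every $n\ge2$, the optimal ratio is $2$ for universally truthful mechanisms and $3/2$ for TIE mechanisms. The clipped midpoint mechanism attains the latter.*

The proof is given in Appendix A.5.

## 7 Open Problems

The main remaining gap is the social cost under truthfulness in expectation, where the limiting ratio lies between $18/17$ and $1.47$. We have not tried to optimize either constant. Theorem 4 describes truthful mechanisms only on a half-line, and a description on the whole line would have to include examples such as the one in Section 3. One can also ask the same questions on a circle, which is the natural domain for a daily schedule, or with several covering intervals.

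## A Appendix

### A.1 Missing Proofs from Section 2

*Proof of Lemma 1.* For (a), start from the joint misreport and return the members of $G$ to $z$ one at a time. No step raises the expected cost at $z$. Part (b) is (a) with $z=y$.

For (c), part (a) shows that the outcome minimizes $d(z,\cdot)$ over $O$. If $O$ has a point at distance less than $1$ from $z$, the outcome therefore minimizes the ordinary distance as well. In particular, if $z$ is in the closure of $O$, the outcome is $z$. So $O$ is closed. ∎

### A.2 Missing Proofs from Section 3

*Proof of Lemma 3.* Call a pair $(a,a')$ *close* if $a,a'\in J$ and $a<a'<a+1$.

*Step 1: $g(a,a')\in[a,a']$ for every close pair.* Each agent can obtain the other's location by reporting it. So the outcome is within $a'-a$ of both $a$ and $a'$.

*Step 2: if $(a,a')$ is close and $g(a,a')=y$, then $g(s,a')=s$ for $s\in[y,a']$, and $g(a,s)=s$ for $s\in[a,y]$.* Given $a'$, the option set of the first agent is closed and contains $y$ and $a'$. If it misses a point of $[y,a']$, it has a gap $(v,w)\subseteq[y,a']$ whose endpoints are options. For $s$ slightly larger than $v$ we get $g(s,a')=v<s$, contradicting Step 1. The second statement is symmetric.

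*Step 3: wins propagate.* Let $\Lambda$ be the set of points $a$ with $g(a,a')=a$ for some close pair $(a,a')$. Let $P$ be the set of points $a'$ with $g(a,a')=a'$ for some close pair $(a,a')$.

If $a\in\Lambda$, then $g(a,a')=a$ for *every* close pair $(a,a')$. Otherwise Step 2 gives the second agent options immediately to the right of $a$, which she would prefer in the pair witnessing $a\in\Lambda$.

By Step 2 again, $\Lambda$ then contains every point of $J\cap[a,a+1)$ other than the right endpoint of $J$. Repeating the argument, $\Lambda$ contains every point of $J\cap[a,\infty)$ other than that endpoint. Symmetrically, if $a'\in P$, then $g(a,a')=a'$ for every close pair $(a,a')$.

*Step 4: the threshold.* Suppose that $a\in\Lambda$, $a'\in P$ and $a<a'$. Pick $s$ with $\max\{a,a'-1\}<s<a'$. By Step 3, $g(s,a')$ equals both $s$ and $a'$, which is impossible. So there is an $\alpha$ with $\sup P\le\alpha\le\inf\Lambda$.

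Let $y=g(a,a')$ for a close pair. If $y<a'$, Step 2 gives $y\in\Lambda$, so $y\ge\alpha$. If $y>a$, it gives $y\in P$, so $y\le\alpha$. Together with Step 1, this means that $y=\operatorname{med}(a,a',\alpha)$. ∎

### A.3 Missing Proofs from Section 4

*Proof of Lemma 7.* Let $P$ be the probability of the $n-m$ lowest ranks. Consider two profiles, in both of which distinct locations are at least $1$ apart.

In the first, the $n-m$ lowest agents coincide and the others are at distinct locations. In the second, the $m$ highest agents coincide and the others are at distinct locations. Choosing an agent outside the group costs $n-1$. So the ratio is at least
$$1+\max\Big\{(1-P)\frac{n-m-1}{m},\ P\,\frac{m-1}{n-m}\Big\}.$$
If $n=2m$, the maximum is at least $\gamma$ because $\max\{P,1-P\}\ge\frac12$. If $n=2m+1$, the first term is at least $\gamma$ when $P\le\frac{m+1}{2m}$, and the second is at least $\gamma$ otherwise. ∎

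*Proof of Lemma 9.* Inequality (4) is equivalent to $(b-1)(1-p(B))\le\gamma(n-b)$. For $n\le3$, every block with $b\ge2$ contains the median, so $p(B)=1$.

Let $n\ge4$, and let $B$ omit $i$ ranks on the left and $j$ on the right. If $i,j\le m$, then
$$1-p(B)=F(i)+F(j)\le\frac{\gamma(i+j)}{b-1},$$
as required.

Otherwise assume by symmetry that $j>m$, so that $i+b\le m$. Since $F$ is convex and $F(0)=0$, we have $p(B)=F(i+b)-F(i)\ge F(b)$. It remains to check that
$$\frac1\gamma\ \le\ \frac{b}{n-b-1}+\frac{n-b}{b-1}=(n-1)\Big(\frac1{b-1}+\frac1{n-b-1}\Big)-2 .$$
The right side decreases for $2\le b\le m$. At $b=m$ it equals $\frac{2m}{m-1}=\frac1\gamma$, for both parities of $n$. This proves (4).

Now fix a grid, and let $B$ be the block of ranks of the agents in $I$. The output $y$ is a report, so $X(y)\le n-1$ always, and $X(y)=n-b$ when $y\in I$. For $b\ge2$, (4) gives $\mathbb E[X(y)]\le\rho_n(n-b)$. For $b\le1$ this inequality is immediate. Averaging over $\theta$ and using (1) completes the proof. ∎

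*Proof of Observation 10.* After rescaling, $h$ is strictly increasing on $[0,1]$. The proofs of Lemmas 1 and 3 and of Theorem 4 use only that a point at distance less than $1$ is strictly preferred to every farther point. Lemma 6 also uses that the cost is bounded and tends to $0$ with the distance. So all of these remain valid.

Place the distinct locations in Lemma 7 at least $D$ apart. This gives the lower bound $\rho_n h(D)/\sup h$, which tends to $\rho_n$ as $D\to\infty$.

For the upper bound, write $h(s)=\int_{(0,\infty)}\min\{s,r\}\,d\sigma(r)$, where $\sigma=-h''$ is a nonnegative measure. A rank lottery commutes with scaling, so Lemma 9 applies to each cost $\min\{s,r\}$ with the same benchmark $o$. Integrating against $\sigma$ gives the claim. ∎

### A.4 Missing Proofs from Section 5

*Proof of Lemma 12.* The three samples are exchangeable. So the mechanism applies the following three-agent rule to the sorted samples $s_1\le s_2\le s_3$:

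- output $s_1$ with probability $d(s_2,s_3)/3$;
- output $s_3$ with probability $d(s_1,s_2)/3$;
- otherwise output $s_2$.

It suffices to show that this rule is TIE, since Lemma 1(a) then handles an agent who is sampled more than once.

Consider an agent at $x$ who reports $r$, while the other two samples are $v\le w$. Let $\delta_v=d(x,v)$, $\delta_w=d(x,w)$ and $\delta=d(v,w)$. By symmetry there are two cases.

*Case $x\le v$.* Here $0\le\delta_w-\delta_v\le\delta$. A report $r\le v$ costs
$$\Big(1-\frac\delta3\Big)\delta_v+\frac{\delta\,d(x,r)+d(r,v)(\delta_w-\delta_v)}3 .$$
Since $d(x,r)+d(r,v)\ge\delta_v$, this is minimized at $r=x$, where it is at most $\delta_v$. After a report $r>v$, every possible output is at least $v$, so the cost is at least $\delta_v$.

*Case $v\le x\le w$.* The truthful cost is $\frac23\delta_v\delta_w$. After a report outside $[v,w]$, no output lies in $(v,w)$, so the cost is at least $\min\{\delta_v,\delta_w\}\ge\delta_v\delta_w$.

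A report $r\in[v,x]$ is selected with probability at least $1/3$. It satisfies $d(r,w)\ge\delta_w$ and $d(v,r)\ge\delta_v-d(x,r)$. So it costs at least
$$\frac{\delta_w\delta_v+\big(\delta_v-d(x,r)\big)\delta_w+d(x,r)}3\ \ge\ \frac23\delta_v\delta_w .$$
Reports in $[x,w]$ are symmetric. ∎

*Proof of Lemma 14.* (a) If two of three points lie in $I$, so does their median. Hence if $z\in I$, the output leaves $I$ only when $a$ and $a'$ agree and both lie outside $I$. If $z\notin I$, the output is in $I$ whenever $a$ and $a'$ agree and both lie in $I$. The probability is therefore at least $A(1-\kappa_{\rm out})+(1-A)\kappa_{\rm in}$.

(b) A second, independent grid splits $I$ into at most two parts, holding fractions $A_1$ and $A_2$ of the agents with $A_1+A_2=A$. Then $\kappa_{\rm in}=\mathbb E[A_1^2+A_2^2]\ge A^2/2$. The second inequality holds because $u\le1$.

(c) Take $o=0$. We show for every two points $v\le w$ that
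$$u(v,w)\Pr[v,w\notin I]\le\Pr[v,w\text{ share a cell other than }I].$$
We may assume $w-v<1$. If $v<0<w$, at most one cell boundary lies in $(v,w]$. Then one of the two points is in $I$, and the left side is $0$.

Otherwise assume by symmetry that $0\le v\le w$. The left side is $u(v,w)\min\{v,1\}$. The right side is $u(v,w)-(1-w)_+=\min\{v,u(v,w)\}$, which is at least as large. Summing over pairs of agents gives (c). ∎

*Proof of (5).* Let $\psi(A)=\varphi(A)-1.47A+0.47$. We show $\psi\ge0$ on three ranges.

- For $A\le3/8$, we have $\psi(A)\ge0.7A^2-1.47A+0.47$. This decreases on the range and exceeds $0.017$ at $A=3/8$.

- For $A=\frac12+s$ with $|s|\le\frac18$, the last term of $\varphi$ vanishes, and
$$\psi(A)=\frac1{1600}+\frac{17}{400}s+\Big(\frac{19}{10}-\frac s4-\frac{s^2}4\Big)s^2\ \ge\ \frac1{1600}+\frac{17}{400}s+s^2 .$$
The last quadratic is positive, since $(17/400)^2<4/1600$.

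- For $A\ge5/8$, we have $1-\varphi(A)=(1-A)R(A)$, where
$$R(A)=1+\tfrac7{10}A-\tfrac14A^3+\big(\tfrac12A^2-\tfrac15\big)_+(1-A).$$
If $A^2\le2/5$, then $R(A)\le1+0.7A<1.45$. Otherwise $R(A)=\frac45+\frac9{10}A+\frac12A^2-\frac34A^3$, which is concave on this range. Its tangent at $A=8/9$ has slope $1/90$, so
$$R(A)\le\frac85-\frac{32}{243}+\frac1{810}<1.47 .\qquad∎$$

*Proof of Theorem 13(b).* Let $p$ be the corrected spike, and let $\lambda=\frac n2\min_jp_j\in(0,\frac12]$. Run the agreement mechanism with probability $\lambda$. For each $j$, output the report of rank $j$ with probability $p_j-\lambda/n$, which is at least $\lambda/n$. This mechanism is TIE.

Fix a grid, and let $B$ be the block of ranks in $I$. Let $\Sigma_{\rm in}=n^2\kappa_{\rm in}-b$, $\Sigma_{\rm out}=n^2\kappa_{\rm out}-(n-b)$ and $K'=n^2K-(n-b)$. These are the same sums as before, restricted to pairs of distinct agents. Since $(1-A)b=A(n-b)$, Lemma 14(a) gives
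$$\Pr[y\in I]\ge p(B)+\frac{\lambda}{n^2}\big((1-A)\Sigma_{\rm in}-A\Sigma_{\rm out}\big).$$

If $y$ is a report in a cell with $c$ agents, then $X(y)=n-1-(c-1)$. A cell other than $I$ with $c$ agents is chosen with probability at least $c\lambda/n$. For $b\ge2$ it follows that
$$\mathbb E[X(y)]\le n-1-(b-1)\Pr[y\in I]-\frac\lambda nK' .$$
Using (4) and $(b-1)A\le n$, we obtain
$$\mathbb E[X(y)]\le\Big(\rho_n-\frac{\lambda\Sigma_{\rm in}}{n^3}\Big)(n-b)+\frac\lambda n(\Sigma_{\rm out}-K').$$
For $b\le1$ we have $\mathbb E[X(y)]\le n-1-\lambda K'/n$, so the same bound holds with $1$ as the coefficient of $n-b$. The last term equals $\lambda n(\kappa_{\rm out}-K)$, and its mean over $\theta$ is nonpositive by Lemma 14(c).

Let $\eta=n^{-3}$ and $\beta=2\lambda\eta/n^3$, and note that $\beta\le\gamma$. Call a grid *exceptional* if $b=2$ and the two agents in $I$ have overlap less than $\eta$. If $b\ge3$, some two agents in $I$ have overlap at least $1/2$. So the coefficient of $n-b$ is at most $\rho_n-\beta$ on every grid that is not exceptional, and at most $\rho_n$ on exceptional grids.

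A pair with overlap less than $\eta$ shares a cell with probability less than $\eta$. Exceptional grids therefore have probability at most $n^2\eta/2$, and they contribute at most $1/2$ to $\mathbb E_\theta[n-b]=\mathrm{OPT}$. If any exceptional grid exists, two agents are at distance more than $1-\eta$, so $\mathrm{OPT}>3/4$. Thus exceptional grids account for at most two thirds of $\mathrm{OPT}$, and the ratio is at most $\rho_n-\beta/3$. ∎

### A.5 Missing Proofs from Section 6

*Proof of Theorem 16.*

*Universal truthfulness.* A dictator has ratio at most $2$ by the triangle inequality. If the agents occupy exactly the points $0$ and $1$, every rank lottery has maximum cost $1$, while the optimum is $1/2$. Lemma 6 gives the lower bound.

*Lower bound in expectation.* Place some agents at $0$ and the rest at $\epsilon<1/2$. One of the two groups, say the one at $\epsilon$, has expected cost at least $\epsilon/2$. Move it to $2\epsilon$. By Lemma 1(a), the new outcome $y$ satisfies $\mathbb E[d(\epsilon,y)]\ge\epsilon/2$. Its maximum cost is
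$$\min\{1,\epsilon+|y-\epsilon|\}\ge\epsilon+(1-\epsilon)\,d(\epsilon,y),$$
and the optimum is $\epsilon$. So the ratio is at least $\frac32-\frac\epsilon2$ for every small $\epsilon$.

*Ratio of the clipped midpoint.* If $r-\ell\ge2$, every outcome is optimal. Otherwise the optimum is $(r-\ell)/2$. The mechanism outputs the midpoint with probability $1/2$ and an endpoint otherwise, so its expected maximum cost is at most $\frac34(r-\ell)$.

*Truthfulness of the clipped midpoint.* Let $C$ be the sum of the costs of the four points for an agent at $x\in[\ell,r]$. We claim that $C$ is nondecreasing in $r$.

While $r-\ell<2$, the points that move are $r$ and the midpoint, which is counted twice and moves at speed $1/2$. While $r-\ell>2$, they are $r$ and $r-1$. In both ranges the inner point lowers $C$, at rate $1$, only while it is to the left of $x$. In that case $r-x<1$, so the point $r$ raises $C$ at rate $1$. This proves the claim, and symmetrically $C$ is nonincreasing in $\ell$.

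Hence a misreport that only widens $[\ell,r]$ does not help. Any other misreport raises $\ell$ or lowers $r$, say the former. Then the agent is the unique leftmost agent, and her misreport cannot lower $r$. All four points lie weakly to her right and are nondecreasing in $\ell$ and $r$, so her cost does not fall. ∎
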